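# Induced Matching below the LP Guarantee: One Third Is the Threshold for Fixed-Parameter Tractability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Induced Matching asks whether an $n$-vertex graph $G$ has an induced matching with $\ell$ edges. Koana proved it fixed-parameter tractable (FPT) below the average of the matching number and the independence number, and asked whether a smaller parameter suffices. We show that it is FPT below its linear programming relaxation. This parameter can be zero while Koana's is linear in $n$.

We also locate a sharp threshold. Let $B_c(G)$ be the maximum, over all induced matchings $M$, of $|M|$ plus $1/c$ times the number of vertices that $M$ does not dominate. As $c$ grows from $2$, these upper bounds descend from $n/2$ to the optimum. The bound $B_3$ is at most the LP bound and is computable in polynomial time, and Induced Matching is solvable in $14.08^{B_3(G)-\ell}\cdot n^{O(1)}$ time. For every rational $c>3$, the problem is NP-hard already when $\ell=B_c(G)$.

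The same dichotomy holds for induced packings of any connected graph on $r$ vertices, with threshold $r+1$. The case $r=1$ is Vertex Cover above LP.

## 1 Introduction

An induced matching is a set of edges that are pairwise disjoint and have no edge between them. Deciding whether a graph $G$ has one of size $\ell$ is NP-hard [14] and W[1]-hard for the parameter $\ell$ [12]. An alternative is to fix an upper bound on the optimum $\mathsf{IM}(G)$, called a *guarantee*, and to parameterize by its distance to $\ell$. Tighter guarantees give stronger results.

Moser and Thilikos [12] obtained fixed-parameter tractability below $n/2$. Koana [6] studied the matching number $\mathsf{MM}(G)$ and the independence number $\mathsf{IS}(G)$. The problem is W[2]-hard below the former and NP-hard at distance zero from the latter. Below their average, however, it is solvable in $O^\star(49^k)$ time. Koana asked whether a still smaller parameter is tractable, and whether the base 49 can be reduced.

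The model for such questions is Vertex Cover, which is FPT above its linear programming relaxation [3, 11]. Induced Matching has an equally natural relaxation, because the vertices outside an induced matching meet every path on three vertices. Let $\tau^*(G)$ be the minimum total weight of a nonnegative vertex weighting that gives each such path weight at least one. Then $\mathsf{LP}(G)=(n-\tau^*(G))/2$ is a guarantee. This leads to the following question.

> ($\star$) Is Induced Matching FPT below $\mathsf{LP}(G)$, and how much further can the guarantee be tightened?

There is reason to expect hardness. Hitting all three-vertex paths with exactly $\tau^*(G)$ vertices is NP-hard (Theorem 4). Induced Matching differs from that problem only in that isolated vertices may not remain.

To answer ($\star$), we use a scale of guarantees. For an induced matching $M$, let $N[M]$ consist of its endpoints and their neighbors. For $c>0$, put

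$$B_c(G)=\max_M\Big(|M|+\frac{n-|N[M]|}{c}\Big),\tag{1}$$

where $M$ may be empty. Each $B_c(G)$ is at least $\mathsf{IM}(G)$. The value is $n/2$ at $c=2$, is nonincreasing in $c$, and tends to $\mathsf{IM}(G)$. Our main result concerns $c=3$.

> **Induced Matching Below One Third (IMBOT)**
> **Input:** An undirected graph $G$ and an integer $\ell$.
> **Question:** Is $\mathsf{IM}(G)\ge\ell$?
> **Parameter:** $k=B_3(G)-\ell$.

**Theorem 1.** *IMBOT is solvable in $O^\star(14.08^k)$ time. The guarantee $B_3$ is computable in polynomial time and satisfies*

$$B_3(G)\le \mathsf{LP}(G)\qquad\text{and}\qquad B_3(G)\le \tfrac13\big(2\,\mathsf{MM}(G)+\mathsf{IS}(G)\big).$$

By the first inequality, Induced Matching is FPT below LP. By the second, $k$ is at most $4/3$ times Koana's parameter on yes-instances, so the base 49 drops to 34 (Corollary 12).

There is no bound in the other direction. On the cycle with $3\ell$ vertices we have $k=0$, whereas $\mathsf{MM}(G)-\ell=\mathsf{IS}(G)-\ell=\lfloor \ell/2\rfloor$. Thus tractability requires neither of the two averaged bounds to be close to $\ell$.

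The result is not specific to edges. Fix $r\ge1$ and a nonempty set $\mathcal H$ of connected graphs on exactly $r$ vertices. **Induced $\mathcal H$-Matching** asks for $\ell$ disjoint induced copies of members of $\mathcal H$ with no edges between them [1, 5]. For $r=1$ this is Independent Set, and for $r=2$ it is Induced Matching. Define $B_c$ by (1), with $M$ ranging over such collections of copies.

**Theorem 2.** *Induced $\mathcal H$-Matching is solvable in $O^\star\big((r+1)^{(r+1)k}\big)$ time for $k=B_{r+1}(G)-\ell$. The guarantee $B_{r+1}$ is computable in polynomial time and is at most the LP bound of Section 2.3.*

This gives fixed-parameter tractability below $B_c$ for every $c\le r+1$. For no $\mathcal H$ can that range be extended, unless P = NP.

**Theorem 3.** *For every $\mathcal H$ and every rational $c>r+1$, Induced $\mathcal H$-Matching is NP-hard on instances with $\ell=B_c(G)=n/c$.*

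It is also essential that the remaining components have exactly $r$ vertices, rather than at most $r$.

**Theorem 4.** *For every $r\ge2$, it is NP-hard to decide whether deleting $\tau^*(G)$ vertices can leave only components with at most $r$ vertices. Here $\tau^*(G)$ is the LP optimum of Section 2.3.*

**Earlier work and techniques.** We follow the plan used for Vertex Cover above LP by Lokshtanov et al. [11]: reduce until every nonempty partial solution has positive surplus, then branch.

Our reduction rule is a crown rule in the tradition of Nemhauser and Trotter [13] and Chor, Fellows and Juedes [2]. For induced matchings, these crowns and their correctness appear in Liu and Xiao [9]. The idea of locating such structures through an optimal solution of the LP is due to Kumar and Lokshtanov [8]. Liu and Xiao [10] recently obtained linear kernels for deletion to components of exactly $r$ vertices. We claim no novelty for the crown reduction, and we include its proof for completeness.

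In [8, 9, 10], the parameter is the number of deleted vertices, which can be $n/(r+1)$ when our parameter is zero. Our contribution is the guarantee $B_{r+1}$, fixed-parameter tractability below it, and the matching hardness.

## 2 Preliminaries

### 2.1 Notation

Graphs are finite, simple and undirected. For a vertex set $X$, the set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. A vertex set is *connected* if it induces a connected graph. The family $\mathcal H$ is fixed, and $O^\star$ hides a polynomial whose degree may depend on $r$. Running times are stated for $k\ge0$, since the answer is no otherwise.

A *piece* is a vertex set that induces a member of $\mathcal H$. A *packing* is a set $\mathcal S$ of disjoint pieces with no edges between them. We write $\mathsf{opt}(G)$ for the maximum size of a packing and $V(\mathcal S)$ for the union of the pieces of $\mathcal S$. We abbreviate $N(V(\mathcal S))$ and $N[V(\mathcal S)]$ to $N(\mathcal S)$ and $N[\mathcal S]$.

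The *surplus* of a packing is

$$s_G(\mathcal S)=|N(\mathcal S)|-|\mathcal S|.$$

Let $\sigma(G)$ be the minimum surplus of a packing. The empty packing shows that $\sigma(G)\le 0$. Let $\sigma(G,\mathcal S)$ be the minimum surplus of a packing that contains $\mathcal S$. Since

$$|N[\mathcal S]|=(r+1)|\mathcal S|+s_G(\mathcal S),\tag{2}$$

we have

$$B_{r+1}(G)=\frac{n-\sigma(G)}{r+1}.\tag{3}$$

For $X\subseteq N(\mathcal S)$, let $\mathcal S_X$ be the set of pieces of $\mathcal S$ with a neighbor in $X$. Then $N(\mathcal S\setminus\mathcal S_X)\subseteq N(\mathcal S)\setminus X$, and hence

$$s_G(\mathcal S\setminus\mathcal S_X)\le s_G(\mathcal S)-|X|+|\mathcal S_X|.\tag{4}$$

### 2.2 Matching theory

We use Hall's theorem: one side $L$ of a bipartite graph can be matched into the other if and only if $|N(X)|\ge|X|$ for all $X\subseteq L$. We also use its standard algorithmic form: a maximum matching yields, in polynomial time, a set $X\subseteq L$ that minimizes $|N(X)|-|X|$.

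### 2.3 The linear program

For $z\colon V(G)\to\mathbb R_{\ge0}$, write $z(X)=\sum_{v\in X}z(v)$. Call $z$ *feasible* if $z(K)\ge1$ for every connected set $K$ of $r+1$ vertices. Let $\tau^*(G)$ be the minimum of $z(V(G))$ over feasible $z$, and put

$$\mathsf{LP}(G)=\frac{n-\tau^*(G)}{r}.$$

There are at most $n^{r+1}$ constraints, so an optimal $z$ can be computed in polynomial time. We will use the following observation, which holds because the components of $G[V(\mathcal S)]$ have only $r$ vertices.

> ($\dagger$) A connected set of $r+1$ vertices that meets $N[\mathcal S]$ also meets $N(\mathcal S)$.

**Lemma 5.** *We have $\mathsf{opt}(G)\le B_{r+1}(G)\le\mathsf{LP}(G)$. For $r=2$, we also have $3B_3(G)\le2\,\mathsf{MM}(G)+\mathsf{IS}(G)$.*

*Proof.* The first inequality follows by inserting a maximum packing into (1). For the others, let $\mathcal S$ attain $B_{r+1}(G)$ and put $U=V(G)\setminus N[\mathcal S]$.

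Give weight $0$ to $V(\mathcal S)$, weight $1$ to each vertex of $N(\mathcal S)$, and weight $1/(r+1)$ to each vertex of $U$. This is feasible by ($\dagger$). Therefore

$$n-\tau^*(G)\ge r|\mathcal S|+\frac{r|U|}{r+1}=r\,B_{r+1}(G).$$

Now let $r=2$. The vertices missed by a maximum matching of $G[U]$ are independent, so $|U|\le2\,\mathsf{MM}(G[U])+\mathsf{IS}(G[U])$. Moreover, $\mathsf{MM}(G)\ge|\mathcal S|+\mathsf{MM}(G[U])$ and $\mathsf{IS}(G)\ge|\mathcal S|+\mathsf{IS}(G[U])$. Thus $2\,\mathsf{MM}(G)+\mathsf{IS}(G)\ge3|\mathcal S|+|U|=3B_3(G)$. ∎

## 3 Algorithm for Induced $\mathcal H$-Matching

### 3.1 Overview

The *measure* of an instance is the integer

$$\mu(G,\ell)=n-(r+1)\ell-\sigma(G).$$

By (3), it equals $(r+1)k$ for the input. Call $G$ *reduced* if every nonempty packing has surplus at least one.

In Section 3.2 we make the graph reduced, in polynomial time and without increasing the measure. In Section 3.3 we show that deleting *any* vertex from a reduced graph lowers the measure by one. We can then branch on any $r+1$ connected vertices.

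Besides deleting a vertex, the algorithm has one other operation. To *take* a packing $\mathcal S$ is to pass from $(G,\ell)$ to $(G-N[\mathcal S],\ell-|\mathcal S|)$.

**Lemma 6.** *Let $\mathcal S$ be a packing and $G'=G-N[\mathcal S]$. The packings of $G$ containing $\mathcal S$ are exactly the sets $\mathcal S\cup\mathcal T$ with $\mathcal T$ a packing of $G'$, and*

$$s_G(\mathcal S\cup\mathcal T)=s_G(\mathcal S)+s_{G'}(\mathcal T).$$

*Taking $\mathcal S$ lowers the measure by exactly $\sigma(G,\mathcal S)-\sigma(G)\ge0$.*

*Proof.* The description of the packings follows from the definition. The set $N_G(\mathcal S\cup\mathcal T)$ is the disjoint union of $N_G(\mathcal S)$ and $N_{G'}(\mathcal T)$, which gives the displayed identity. Hence $\sigma(G')=\sigma(G,\mathcal S)-s_G(\mathcal S)$. By (2),

$$\mu(G',\ell-|\mathcal S|)=n-(r+1)\ell-s_G(\mathcal S)-\sigma(G')=n-(r+1)\ell-\sigma(G,\mathcal S).\qquad∎$$

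### 3.2 Reduction Rule

We first show that the surplus can be minimized exactly.

**Lemma 7.** *A packing of minimum surplus can be found in polynomial time. So can a packing of minimum surplus among those containing a given packing.*

*Proof.* By Lemma 6, it suffices to prove the first statement. Compute an optimal feasible $z$, and let $\mathcal Z$ be the set of pieces $C$ with $z(C)=0$.

The set $\mathcal Z$ is a packing. Otherwise two distinct members intersect or are adjacent. Their union then contains a connected set of $r+1$ vertices and weight zero, contrary to feasibility.

Let $\mathcal S$ be a packing of minimum surplus with as few pieces as possible. We claim that $\mathcal S\subseteq\mathcal Z$.

Change $z$ to $1$ on $N(\mathcal S)$ and to $0$ on $V(\mathcal S)$. The result is feasible by ($\dagger$). Since the original $z$ is optimal, it satisfies

$$z(N[\mathcal S])\le|N(\mathcal S)|.\tag{5}$$

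For every nonempty $X\subseteq N(\mathcal S)$, the packing $\mathcal S\setminus\mathcal S_X$ has fewer pieces than $\mathcal S$, and therefore larger surplus. By (4), $|\mathcal S_X|\ge|X|+1$.

Fix $C\in\mathcal S$. Hall's theorem now gives an injection $f\colon N(\mathcal S)\to\mathcal S\setminus\{C\}$ such that each $x$ has a neighbor in $f(x)$. The sets $f(x)\cup\{x\}$ are disjoint connected sets of $r+1$ vertices in $N[\mathcal S]\setminus C$. Their total weight is at least $|N(\mathcal S)|$. By (5), $z(C)=0$, which proves the claim.

It remains to minimize the surplus over subsets of $\mathcal Z$. This is the problem of Section 2.2 for the bipartite graph that joins each piece of $\mathcal Z$ to its neighbors in $N(\mathcal Z)$. ∎

A *crown* is a nonempty packing $\mathcal S$ that admits an injection $f\colon N(\mathcal S)\to\mathcal S$ such that each $x$ has a neighbor in $f(x)$.

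**Reduction Rule A.** *If $G$ has a crown, take it.*

The next lemma is the exchange argument behind this rule. We use it again for Branching Rule C.

**Lemma 8.** *Let $\mathcal S$ be a packing and $\mathcal T$ a maximum packing. If*

$$|N(\mathcal S)\cap V(\mathcal T)|+|\mathcal S\cap\mathcal T|\le|\mathcal S|,\tag{6}$$

*then some maximum packing contains $\mathcal S$.*

*Proof.* At most $|N(\mathcal S)\cap V(\mathcal T)|$ pieces of $\mathcal T$ meet $N(\mathcal S)$. Consider a piece of $\mathcal T$ that meets $V(\mathcal S)$ but not $N(\mathcal S)$. It is connected, so it lies inside a piece of $\mathcal S$. Both have $r$ vertices, so they are equal.

By (6), at most $|\mathcal S|$ pieces of $\mathcal T$ therefore meet $N[\mathcal S]$. Replacing them by $\mathcal S$ gives a packing of size at least $|\mathcal T|$. ∎

**Lemma 9.** *Reduction Rule A preserves the answer and does not increase the measure. In polynomial time, one can either find a crown or conclude that $G$ is reduced.*

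*Proof.* Let $\mathcal S$ be a crown with injection $f$, and let $\mathcal T$ be a maximum packing. If $x\in N(\mathcal S)\cap V(\mathcal T)$, then $f(x)\notin\mathcal T$, because $x\in N(f(x))$. This gives (6), so the rule preserves the answer. The statement about the measure follows from Lemma 6.

Using Lemma 7, compute $\sigma(G,\{C\})$ for every piece $C$. If all these values are positive, then $G$ is reduced. Otherwise we obtain a nonempty packing $\mathcal S$ with $s_G(\mathcal S)\le0$.

If $\mathcal S$ is not a crown, find $X\subseteq N(\mathcal S)$ with $|\mathcal S_X|<|X|$. By (4), the smaller packing $\mathcal S\setminus\mathcal S_X$ has negative surplus, so it is nonempty. Repeating this step at most $n$ times produces a crown. ∎

### 3.3 Branching Rules

In this subsection $G$ is reduced. In particular, $\sigma(G)=0$.

**Lemma 10.** *For every vertex $v$, we have $\mu(G-v,\ell)=\mu(G,\ell)-1$.*

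*Proof.* A nonempty packing $\mathcal S$ of $G-v$ is also a packing of $G$, and its neighborhoods in the two graphs differ at most in $v$. Hence $s_{G-v}(\mathcal S)\ge s_G(\mathcal S)-1\ge0$. Thus $\sigma(G-v)=0=\sigma(G)$, while the number of vertices drops by one. ∎

**Branching Rule B.** *Choose a piece $C$ and a vertex $x\in N(C)$. Branch into the $r+1$ instances $(G-v,\ell)$ with $v\in C\cup\{x\}$.*

The vertex $x$ exists because $\{C\}$ has positive surplus. The rule is correct because no packing covers a connected set of $r+1$ vertices. By Lemma 10, each branch lowers the measure by one.

For $r=2$, the following rule is more efficient.

**Branching Rule C.** *Choose a vertex $u$ of degree at least three and a neighbor $v$ of $u$. Put $C=\{u,v\}$.*

1. *If $\sigma(G,\{C\})\ge2$, branch three ways: delete $u$, delete $v$, or take $\{C\}$.*
2. *If $\sigma(G,\{C\})=1$, branch two ways: delete $u$, or take $\{C\}$.*

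**Lemma 11.** *Branching Rule C is correct. The measure drops by at least $1,1,2$ in the first case and by $1,1$ in the second.*

*Proof.* The drops follow from Lemmas 6 and 10. The first case is correct because an induced matching that covers both $u$ and $v$ contains the edge $uv$.

In the second case, we must show that if a maximum packing $\mathcal T$ covers $u$, then some maximum packing contains $C$. Choose a packing $\mathcal S\ni C$ with $|N(\mathcal S)|=|\mathcal S|+1$, and put $A=N(\mathcal S)\cap V(\mathcal T)$. By Lemma 8, it suffices to verify (6).

Suppose that $\mathcal S\cap\mathcal T\ne\emptyset$. Since $G$ is reduced, this packing has at least $|\mathcal S\cap\mathcal T|+1$ neighbors. All of them lie in $N(\mathcal S)\setminus A$. Hence $|A|+|\mathcal S\cap\mathcal T|\le|N(\mathcal S)|-1=|\mathcal S|$.

Suppose that $\mathcal S\cap\mathcal T=\emptyset$. The vertex $u$ has at least two neighbors in $N(\mathcal S)$, but only one neighbor in $V(\mathcal T)$. Hence $|A|\le|N(\mathcal S)|-1=|\mathcal S|$. ∎

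### 3.4 Correctness and Running Time Analysis

At each node of the search tree, the algorithm proceeds as follows.

1. Apply Reduction Rule A until the graph is reduced.
2. Return yes if $\ell\le0$.
3. Return no if $n\le(r+1)\ell$ or if $G$ has no piece.
4. Apply Branching Rule B, and return yes if some branch does.

*Proof of Theorem 2.* The guarantee is computable by (3) and Lemma 7. It is at most $\mathsf{LP}(G)$ by Lemma 5.

The rules preserve the answer, and Step 2 is clearly correct. In a reduced graph, a packing of size $\ell\ge1$ requires $n\ge(r+1)\ell+1$ by (2). This justifies Step 3.

Each application of Reduction Rule A removes vertices, so each node takes polynomial time. The algorithm branches only when $\mu=n-(r+1)\ell\ge1$. Every branch lowers $\mu$ by one, and reductions do not raise it. The tree thus has depth at most $(r+1)k$ and at most $r+1$ children per node. ∎

*Proof of Theorem 1.* The statements about $B_3$ follow from Theorem 2 and Lemma 5. For the running time, change Step 4 as follows.

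If $G$ has maximum degree at most two, solve the instance directly. A path on $q$ vertices contributes $\lfloor(q+1)/3\rfloor$ edges, and a cycle on $q$ vertices contributes $\lfloor q/3\rfloor$. Otherwise apply Branching Rule C, whose two cases can be distinguished by Lemma 7.

Let $T(\mu)$ be the maximum number of leaves for instances of measure at most $\mu$. Then $T(\mu)=1$ for $\mu\le0$, and Lemma 11 gives $T(\mu)\le2T(\mu-1)+T(\mu-2)$. Hence $T(\mu)=O((1+\sqrt2)^\mu)$. Initially $\mu=3k$, and $(1+\sqrt2)^3<14.08$. ∎

As in [6], the parameter in the next statement is supplied with the input.

**Corollary 12.** *Induced Matching is solvable in $O^\star(34^{k'})$ time for $k'=\frac12(\mathsf{MM}(G)+\mathsf{IS}(G))-\ell$.*

*Proof.* A yes-instance has $\mathsf{IS}(G)\ge\ell$. By Lemma 5, it therefore satisfies

$$\mu(G,\ell)\le2(\mathsf{MM}(G)-\ell)+(\mathsf{IS}(G)-\ell)\le4k'.$$

Compute $\mu(G,\ell)$ and return no if it exceeds $4k'$. Otherwise run the algorithm of Theorem 1, noting that $(1+\sqrt2)^4<34$. ∎

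## 4 Hardness beyond the Threshold

We first show that the denominator $r+1$ cannot be increased.

*Proof of Theorem 3.* We start from the following problem. Given a graph $F$ whose vertex set is partitioned into triangles $T_1,\dots,T_m$, decide whether $F$ has an independent set of size $m$. It is NP-hard by the usual reduction from 3-SAT [7], which has one triangle per clause and joins contradictory literals. By adding isolated triangles, we may assume that $cm$ is an integer.

*Construction.* Put $\varepsilon=1-(r+1)/c>0$, and choose an integer $t$ with $(t-r)\varepsilon>2$. Fix $H\in\mathcal H$ and a vertex $h$ of $H$.

To *build a block* on a clique $Q$, add a new copy of $H-h$, called the *core*, and join the former neighbors of $h$ in the core to all of $Q$. The block consists of $Q$ and the core. The vertices of $Q$ are its *ports*. The core together with any one port is a piece.

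Starting from $F$, build a *main block* on each $T_i$. For each of the three pairs $\{p,q\}\subseteq T_i$, do the following $t$ times: add two new vertices $a,b$, add the edges $ab$, $ap$ and $bq$, and build a *guard block* on $\{a,b\}$. Call the resulting graph $G_0$.

Let $W_i$ be the union of the main block of $T_i$ and its $3t$ guard blocks. Set $\ell=m(3t+1)$, which is the number of blocks.

*Bounding the guarantee.* Let $\mathcal S$ be any packing of $G_0$. Put $Y=V(\mathcal S)$ and $U=V(G_0)\setminus N[\mathcal S]$. For a vertex set $X$, define

$$w(X)=\frac{|X\cap Y|}{r}+\frac{|X\cap U|}{c}.$$

Then $w(V(G_0))$ is the value of $\mathcal S$ in (1). Every vertex contributes at most $1/r$, and the vertices of $N(\mathcal S)$ contribute nothing.

A core has $r-1$ vertices, and its only outside neighbors are ports of its block. So if $Y$ meets a block, then it contains a port of that block.

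A guard block $X$ is a connected set of $r+1$ vertices. If it meets $Y$, then it meets $N(\mathcal S)$ by ($\dagger$), so $w(X)\le1$. If it avoids $Y$, then $w(X)\le(r+1)/c=1-\varepsilon$.

Now let $X$ be the main block of $T_i$. We always have $w(X)\le(r+2)/r\le3$. There are four cases.

1. *Exactly one vertex of $T_i$ lies in $Y$.* The other two lie in $N(\mathcal S)$, so $w(X)\le1$.
2. *The set $T_i$ avoids $Y$ but meets $N(\mathcal S)$.* Then $X$ avoids $Y$, so $w(X)\le(r+1)/c<1$.
3. *The set $T_i$ lies in $U$.* No port of a guard block in $W_i$ is in $Y$, so all $3t$ guard blocks avoid $Y$.
4. *Two vertices $p,q\in T_i$ lie in $Y$.* They belong to the same piece. If a port of a guard block for $\{p,q\}$ lies in $Y$, it belongs to that piece too. So at least $t-r$ guard blocks avoid $Y$.

In Cases 3 and 4,

$$w(W_i)\le3+3t-(t-r)\varepsilon<3t+1.$$

Thus $w(W_i)\le3t+1$ in all cases. Equality requires Case 1 and weight one on every block of $W_i$. Summing over $i$, we obtain

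$$|\mathcal S|+|U|/c\le\ell.\tag{7}$$

*Equivalence.* Suppose that $|\mathcal S|=\ell$. By (7), $U$ is empty and equality holds for every $W_i$. So each main block has exactly $r$ vertices in $Y$, namely its core and one port $p_i$. These vertices form a connected set of size $r$, and hence a whole component of $G_0[Y]$. It follows that $\{p_1,\dots,p_m\}$ is independent in $F$.

Conversely, let $\{p_1,\dots,p_m\}$ be independent in $F$, with $p_i\in T_i$. In the main block of $T_i$, choose the core and $p_i$. In each of its guard blocks, choose the core and a port not adjacent to $p_i$. This is a packing of size $\ell$.

*Padding.* Applying (7) to the empty packing gives $|V(G_0)|\le c\ell$. Add universal vertices to obtain a graph $G$ on exactly $n=c\ell$ vertices.

A packing of $G$ that uses a universal vertex has one piece and has value $1<\ell$ in (1). Every other nonempty packing has the same value as in $G_0$. The empty packing has value $\ell$. Hence $B_c(G)=n/c=\ell$, and $G$ has a packing of size $\ell$ if and only if $G_0$ does. ∎

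Lemma 8 relies on all pieces having the same size. The next proof shows that tractability is lost when smaller components are allowed.

*Proof of Theorem 4.* We reduce from 3-SAT. For each variable, create a clique on $r+1$ vertices and label two of its vertices with the two literals of the variable.

Put $(a_1,a_2,a_3)=(r-1,1,1)$. For each clause $\lambda_1\vee\lambda_2\vee\lambda_3$, create three paths $P_1,P_2,P_3$ on $r+1$ vertices each, and make their first vertices pairwise adjacent. Join the $(a_j+1)$-st vertex of $P_j$, denoted $q_j$, to the vertex labeled $\lambda_j$.

Let $b$ be the total number of these cliques and paths. They partition the graph into connected sets of size $r+1$, and the constant weighting $1/(r+1)$ is feasible. Thus $\tau^*(G)=b$.

Suppose that deleting $b$ vertices leaves components of size at most $r$. Then exactly one vertex is deleted from each clique and each path. Choose an assignment that makes every literal with a deleted vertex true.

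If the vertex labeled $\lambda_j$ remains, it lies in a remaining clique of size $r$. So $q_j$ is deleted, and the first $a_j$ vertices of $P_j$ remain. If this happened for all three literals of a clause, a connected set of $a_1+a_2+a_3=r+1$ vertices would remain. Hence every clause is satisfied.

Conversely, take a satisfying assignment and delete the vertices labeled with true literals. From each $P_j$, delete the first vertex if $\lambda_j$ is true, and delete $q_j$ otherwise. No edge between a variable clique and a path survives. In each clause, at most two initial segments remain joined, and together they have at most $r$ vertices. Every other component is a proper subset of one clique or path. ∎

**Remark.** For $r=1$, Garg and Philip [4] went one step beyond the LP. In a reduced graph, their guarantee replaces $n/2$ by the matching number. The analogue for $r=2$ replaces $n/3$ by the maximum number of disjoint three-vertex paths. This is a valid guarantee in reduced graphs, since Hall's theorem assigns distinct neighbors to the edges of any induced matching.

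However, this number plus the number of edges taken by Reduction Rule A is at most $\mathsf{MM}(G)$. Koana's W[2]-hardness below $\mathsf{MM}(G)$ [6] therefore rules out this refinement too, unless FPT = W[2].

## 5 Conclusion

Induced Matching is FPT below its LP relaxation, and so is Induced $\mathcal H$-Matching for every family $\mathcal H$ of connected graphs of a common order $r$. On the scale of guarantees $B_c$, tractability ends exactly at $c=r+1$, unless P = NP. This answers Koana's questions about a smaller parameter and a smaller base.

We have not settled kernelization for our parameter. Does IMBOT admit a kernel of size polynomial in $B_3(G)-\ell$? It also remains to classify families whose members have different orders, where Theorem 4 shows that hardness can occur.
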